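\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\He}{\mathrm{He}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tr}{Tr}

\title{The Loss Surfaces of Overparametrised Neural Networks:\\ Bad Local Minima Persist up to Linear Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spin glass models suggest that large neural networks have no local minima of high loss. We examine this claim for actual networks with one hidden layer, trained on $n$ Gaussian inputs in dimension $d$ with random labels. Such a network can fit the data once its width $m$ is of order $n/d$, and it has no spurious valleys once $m\ge n$. We prove that the second scale is the true threshold. For a class of smooth activations including tanh, softplus, SiLU and GELU, with high probability and for every $m\le cn$, the square loss has at least $e^{md}$ non-degenerate local minima whose loss is asymptotically that of the zero network. For tanh and the logistic function any $c<1$ is allowed, which is sharp. For \texttt{ReLU} we obtain spurious valleys at every width $m=o(n)$.
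\end{abstract}

\tableofcontents

\section{Introduction}

Neural networks are trained by local search on non-convex functions, and the search usually succeeds. A popular explanation is geometric: when there are many more parameters than data points, the loss surface should contain no traps.

One line of work supports this explanation through spin glasses. Choromanska et al.\ \cite{CHM} replaced the loss of a \texttt{ReLU} network on random data by a spherical spin glass. By \cite{ABC}, the local minima of that model are confined to a band of low energies. Baskerville, Keating, Mezzadri and Najnudel \cite{BKMN} extended the argument to general activation functions. Both papers treat the activation pattern as independent of the data. Removing this assumption was posed as an open problem in \cite{CLB}, and \cite{BKMN} single it out as the least secure part of their analysis. Kac--Rice calculations that retain the non-linearity have been carried out for a single neuron \cite{MBB}.

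A second line of work treats actual networks, and two scales of width appear in it. With $n$ samples in dimension $d$, a hidden layer of width $m$ of order $n/d$ can already fit arbitrary labels \cite{BELM,MT}. From about this width on, most activation regions of a piecewise linear network contain no bad differentiable local minimum \cite{SH,KMTM}. Theorems that exclude \emph{all} spurious valleys for general activations need $m\ge n$, that is, about $nd$ parameters \cite{VBB,Ngu}. Width close to $n$ is necessary for specially built data sets \cite{SSG}. This leaves open which scale governs typical data.

The known constructions of bad minima do not decide the question. Some use chosen data \cite{AHW,SSG}. Some concern the population loss for a particular target \cite{SS,VBB,HLS,ZBGL}. Others use repeated neurons or linear pieces of the activation, and give non-strict minima which may be left along a level path \cite{FA,YSJ,DLS}. The closest result for smooth activations is that of Ding, Li and Sun \cite{DLS}. It covers every width and generic inputs, but the labels lie in a set of measure zero, except in an example with $d=1$.

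In this work we show that for Gaussian inputs and random labels the threshold is of order $n$. Up to that width there are traps at which the network has learned essentially nothing, although it may have of order $d$ times more parameters than it needs. No independence assumption is made on the activations. Thus the band structure of the spin glass does not carry over to these networks, and the classical bound $m\ge n$ cannot be improved in order even for typical data.

\subsection{Perceptron networks with one hidden layer}

Let $\sigma:\R\to\R$ be the activation function, let $x_1,\dots,x_n\in\R^d$ be the inputs, forming the rows of a matrix $X$, and let $y\in\R^n$ be the labels. Put $\tilde x=(x,1)$. A neuron $\theta=(w,w_0)\in\R^{d+1}$ has the \emph{feature vector} $v(\theta)=(\sigma(\theta\cdot\tilde x_i))_{i\le n}$. The loss at width $m$ is
\begin{equation}
\cL(a_1,\theta_1,\dots,a_m,\theta_m)=\frac12\Big|y-\sum_{j=1}^m a_jv(\theta_j)\Big|^2 ,
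\end{equation}
and all $m(d+2)$ parameters are free. The zero network has loss $\cL_0=|y|^2/2$.

\subsection{Outline of results and methods}

Section \ref{sec:random} fixes the assumptions and relates $\cL$ to a random function of one neuron. Section \ref{sec:results} states the theorems. In Section \ref{sec:traps} we use Gaussian comparison to find many small regions from which a neuron with positive output weight cannot escape. In Section \ref{sec:complexity} we confine all the neurons to such regions. The main difficulty is that a redundant neuron can be switched off at no cost and then moved anywhere. We therefore select the regions so that the best confined fit needs of order $n$ neurons.

Restricting to positive output weights and comparing consecutive widths is an idea taken from the population example of \cite{VBB}. The dual description of the resulting cone is standard for convex neural networks \cite{Bach}. Counting active constraints by Stein's formula comes from shape-restricted regression \cite{MW}.

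\section{Neural networks as random functions}\label{sec:random}

\subsection{Modelling assumptions}

We assume throughout that:
\begin{enumerate}
\item the entries of $X$ and $y$ are independent standard Gaussians;
\item $d\to\infty$ and $d^{1+1/p}\le n\le d^p$ for a fixed integer $p\ge2$;
\item $\sigma$ is either \texttt{ReLU}, $\sigma(t)=\max(t,0)$, or admissible in the following sense.
\end{enumerate}

\begin{defn}
A function $\sigma\in C^3(\R)$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] for some $C,c_\sigma>0$ we have $|\sigma^{(i)}(t)|\le C\min(1,e^{c_\sigma t})$ for $i=1,2,3$;
\item[(A2)] there is no non-zero polynomial $q$ of degree at most $2$ with $q\sigma''\in\mathrm{span}\{1,\sigma,\sigma',t\sigma'\}$.
\end{itemize}
It is \emph{sigmoidal} if in addition $|\sigma^{(i)}(t)|\le Ce^{-c_\sigma|t|}$ for $i=1,2,3$ and $\sigma(-\infty)\ne\sigma(+\infty)$.
\end{defn}

We write w.h.p.\ for ``with probability tending to one''. The letter $G$ denotes a standard Gaussian variable, and $\phi$ is its density.

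\subsection{Single neurons as spin glass-like objects}

For $r\in\R^n$ and a compact set $U$ of neurons, define
\[
g_r(\theta)=r\cdot v(\theta),\qquad \Lambda_U(r)=\max_{\theta\in U}g_r(\theta).
\]
Given $X$, the function $g_y$ is a Gaussian field. The \emph{level} $\Lambda_U$ is convex in $r$, and its subgradients lie in $\conv v(U)$.

Let $\sigma$ be smooth, and consider a critical point of $\cL$ with all $a_j\neq0$ and residual $r=y-\sum a_jv(\theta_j)$. Then $g_r(\theta_j)=0$ and $\nabla g_r(\theta_j)=0$. The second derivative of $\cL$ in the direction $(\dot a,\dot\theta)$ is
\begin{equation}\label{eq:hess}
\Big|\sum_j\big(\dot a_jv(\theta_j)+a_jDv(\theta_j)\dot\theta_j\big)\Big|^2-\sum_ja_j\,\dot\theta_j^T\nabla^2g_r(\theta_j)\dot\theta_j .
\end{equation}
So we look for local maxima of $g_r$ at level zero whose features are linearly independent.

\begin{defn}
A compact convex set $U$ with relative boundary $\partial U$ is a \emph{trap at $r$} if
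\[
\max_Ug_r\ge\max_{\partial U}g_r+\sqrt n\,d^{1/4},
\]
and, when $\sigma$ is admissible, if also $U$ has non-empty interior and $\nabla^2g_r\preceq-I$ on $U$.
\end{defn}

\subsection{Validity of the assumptions on the activation}

Condition (A1) is immediate for tanh, the logistic function, softplus, SiLU and GELU. For the first four, $\sigma''$ extends to a meromorphic function with infinitely many poles. At each pole it is more singular than $\sigma$ and $\sigma'$. A polynomial $q$ as in (A2) would vanish at all these poles, so $q=0$.

For GELU, $\sigma=t\Phi$ with $\Phi'=\phi$, and $\sigma''=(2-t^2)\phi$. The only members of $\mathrm{span}\{1,\sigma,\sigma',t\sigma'\}$ that decay at both ends are the multiples of $t^2\phi$, and again $q=0$. All five functions are therefore admissible, and the first two are sigmoidal. The error function violates (A2), and leaky \texttt{ReLU} does not saturate at $-\infty$, so our results cover neither.

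\section{Statement of results}\label{sec:results}

A local minimum is \emph{non-degenerate} if the Hessian there is positive definite. We count minima in a way that ignores permutations and sign changes of neurons.

\begin{defn}
The \emph{complexity} $C_m(R)$ is the number of distinct unordered collections of lines $\{\R w_1,\dots,\R w_m\}$ that arise from non-degenerate local minima of $\cL$ satisfying
\[
\max_j|\theta_j|\le R,\qquad \cL\ge\cL_0-R\log^2n .
\]
\end{defn}

\begin{theorem}\label{thm:smooth}
Let $\sigma$ be admissible and $\Gamma>0$. There are constants $c,R>0$ such that w.h.p.
\begin{equation}
C_m(R)\ge e^{\Gamma md}\qquad\text{for every }1\le m\le cn .
\end{equation}
If $\sigma$ is sigmoidal, this holds for any prescribed $c<1$, with $R$ depending on $c$.
\end{theorem}

Following \cite{VBB}, a \emph{spurious valley} is a path component of a sublevel set of $\cL$ on which $\cL$ stays bounded away from its global infimum.

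\begin{theorem}\label{thm:relu}
Let $\sigma$ be \texttt{ReLU} and $\epsilon>0$. There are $c,R>0$ such that, with probability at least $1-\epsilon-o(1)$, for every $1\le m\le cn$ the loss has a spurious valley on which $\cL\ge\cL_0-R\log^2n$. In particular, for any sequence of widths $m=o(n)$ there is a spurious valley w.h.p.
\end{theorem}

\begin{remark}[Sharpness]\label{rem:sharp}
For $m\ge n$ no strict local minimum has positive loss. Indeed, the features are then $m$ vectors orthogonal to $r\ne0$, so they are linearly dependent and $\cL$ is constant along a line. For $m\ge n$ there are no spurious valleys either \cite{VBB}. Hence, for sigmoidal $\sigma$, the largest width admitting a strict local minimum of positive loss is $(1-o(1))n$.
\end{remark}

\begin{remark}[The minima are bad]
Their loss is $(\frac12+o(1))n$. A single neuron already improves on $\cL_0$ by an amount of order $d$; see \eqref{eq:single}. The global minimum is almost surely zero for $m\ge2\lceil n/d\rceil$ if $\sigma$ is analytic \cite{MT}, and for $m\ge4\lceil n/d\rceil$ in the case of \texttt{ReLU} \cite{BELM}.
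\end{remark}

\begin{remark}[The minima are shallow]
Their output weights are small, and shrinking these to zero raises the loss by only $O(\log^2n)$. The theorems are thus consistent with results on low barriers in wide networks \cite{FB}. They do not assert that gradient descent from a random start finds these minima.
\end{remark}

\section{Traps from Gaussian comparison}\label{sec:traps}

\subsection{Local coordinates}

We use neurons with a large but fixed scale $s$ and a threshold $b$, in one of two regimes.

\emph{Regime I} applies to every $\sigma$. Put $\cE(t)=\min(1,e^{c_\sigma t})$, with $c_\sigma=1$ for \texttt{ReLU}, and put $\tilde\sigma=\sigma-\sigma(-\infty)$. By uniqueness of Laplace transforms we can fix $\kappa\in(0,c_\sigma/2)$ with $\int\tilde\sigma(t)e^{-\kappa t}dt\ne0$. Set $b=\kappa s$.

\emph{Regime II} applies to sigmoidal $\sigma$. Put $\cE(t)=e^{-c_\sigma|t|}$ and $\kappa=0$. Fix $b$ such that
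\[
\sigma(-\infty)\Prob(G<b)+\sigma(+\infty)\Prob(G>b)\ne0 .
\]

For a unit vector $\omega$ let $\zeta=s(\omega\cdot x-b)$. With $\varpi=\phi(b)/s$, the density of $\zeta$ is $\varpi e^{-bt/s-t^2/2s^2}$. After division by $\varpi$ it tends to $e^{-\kappa t}$ as $s\to\infty$. On $\R^n$ we use the inner product $\langle T,T'\rangle=T\cdot T'/(\varpi n)$, with norm $\|\cdot\|$.

For $h=(\alpha,\beta,\xi)\in\R^2\times\omega^\perp$, with $\beta=0$ in the case of \texttt{ReLU}, define
\[
\theta_\omega(h)=\big((1+\beta)s\omega+\xi,\ \alpha-(1+\beta)sb\big),\qquad U(\omega)=\{\theta_\omega(h):|h|\le\rho\}.
\]
Here $\rho\le1/4$ is a small constant. Then $\theta_\omega(h)\cdot\tilde x=\zeta+h\cdot z$, where $z=(1,\zeta,P_{\omega^\perp}x)$.

Choose $\psi_0\in C_c^\infty(\R)$ orthogonal in $L^2(dt)$ to $1,\sigma,\sigma',t\sigma'$, such that for some $c_0>0$
\[
\int\psi_0\sigma''=\int\psi_0t^2\sigma''=-2c_0,\qquad\int\psi_0t\sigma''=0 .
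\]
This is possible by (A2). For \texttt{ReLU}, replace the displayed conditions by $\psi_0(0)=-2c_0$. Put $\psi=\psi_0e^{\kappa t}$, and rescale so that $\int\psi^2e^{-\kappa t}dt=1$. With $\chi(t)=\min(t^2,\log^2n)$, associate to $\omega$ the vectors
\[
v_\omega=v(\theta_\omega(0)),\quad \Psi_\omega=(\psi(\zeta_i))_i,\quad \Delta_h=v(\theta_\omega(h))-v_\omega,\quad H_{h,e}=\big(\sigma''(\zeta_i+h\cdot z_i)\chi(e\cdot z_i)\big)_i .
\]
Statements about $H_{h,e}$ are to be ignored for \texttt{ReLU}. In this section $C,c_0,c_1$ depend only on $\sigma$ and the regime, while $C_s$ may depend on all the fixed parameters.

\begin{lemma}\label{lem:geom}
Let $\rho$ be small enough and $\eta>0$. There is $L_0\geq1$ such that, for any $L_1>L_0$ and all large $s$, the following hold w.h.p.\ for all unit vectors with $\omega\cdot\omega'\ge0$. Write $\ell=s|\omega-\omega'|$.
\begin{itemize}
\item[(a)] The maps $h\mapsto\Delta_h$ and $(h,e)\mapsto H_{h,e}$ are $C$-Lipschitz for $\|\cdot\|$ on $|h|\le\rho$, $|e|\le1$.
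\item[(b)] $|\|\Psi_\omega\|^2-1|\le\eta$. For $|h|\le\rho$ and $|e|=1$,
\[
\langle\Delta_h,\Psi_\omega\rangle\le-c_0|h|^2/2+\eta,\qquad\langle H_{h,e},\Psi_\omega\rangle\le-c_0 .
\]
\item[(c)] If $L_0\le\ell\le2L_1$, then $|\langle\Psi_\omega,\Psi_{\omega'}\rangle|\le\eta$ and $|\langle v_{\omega'}-v_\omega,\Psi_{\omega'}\rangle|\le\eta$.
\item[(d)] There is a constant $D\ge c_1>0$ such that $\|v_\omega-v_{\omega'}\|^2$ is at most $2D$ if $\ell\le L_1$, and at least $0.9D$ if $\ell\ge L_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $s$ is fixed before $d\to\infty$, Lemma \ref{lem:lln} allows us to replace each empirical average by its expectation.

(a) For unit vectors $e'$, the squared entries of the directional derivatives are at most
\[
C\cE(\zeta+h\cdot z)^2\big(1+\chi(e\cdot z)^2\big)(e'\cdot z)^2 .
\]
We have $\cE(\zeta+h\cdot z)\le\cE(\zeta)^{3/4}e^{c_\sigma(|\alpha|+|\xi\cdot x|)}$, and $P_{\omega^\perp}x$ is independent of $\zeta$. So the expectation is at most $C\varpi\int\cE(t)^{3/2}(1+|t|)^6e^{-bt/s}dt\le C\varpi$.

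(b) As $s\to\infty$, the mean of $\|\Psi_\omega\|^2$ tends to $1$. That of $\langle\Delta_h,\Psi_\omega\rangle$ tends, uniformly in $h$, to
\[
\int\psi_0(t)\,\E\big[\sigma(t+\alpha+\beta t+|\xi|G)-\sigma(t)\big]dt=-c_0|h|^2+O(|h|^3).
\]
This is Taylor's formula. For \texttt{ReLU}, apply it to $t'\mapsto\int\psi_0(t)\sigma(t+t')dt$, whose second derivative is $\psi_0(-t')$. In the same way the mean of $\langle H_{h,e},\Psi_\omega\rangle$ tends to $-2c_0+O(|h|)$.

(c) Let $\zeta'$ correspond to $\omega'$. Given $\zeta'=t$, the variable $\zeta$ is Gaussian with standard deviation at least $\ell/2$. This bounds the first mean by $C/L_0$. As $s\to\infty$ the conditional law tends to that of $t-\kappa\ell^2/2+\ell G$. Since $\int\psi_0\sigma=0$, the second mean tends to
\[
-\int\psi_0(t)\,\E\sigma(t-\kappa\ell^2/2+\ell G)\,dt .
\]
The $t$-derivative of the inner expectation is at most $C\,\E\cE(t-\kappa\ell^2/2+\ell G)$ in absolute value. In both regimes this tends to zero locally uniformly as $\ell\to\infty$. As $\int\psi_0=0$, the integral is small for $\ell\ge L_0$ when $L_0$ is large.

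(d) By the Hermite expansion, $D(\ell)=\varpi^{-1}\E(\sigma(\zeta)-\sigma(\zeta'))^2$ increases with $\ell$ while $\omega\cdot\omega'\ge0$. By Fatou's lemma,
\[
\liminf_{s\to\infty} D(1)\ge\int\E\big(\sigma(t)-\sigma(t-\kappa/2+G)\big)^2e^{-\kappa t}dt>0 .
\]
Take $D=D(L_1)$.
\end{proof}

\subsection{Selection of traps}

We use two standard facts \cite{Ver}. An $l$-Lipschitz function of a standard Gaussian vector has variance at most $l^2$, and deviates from its mean by more than $t$ with probability at most $2e^{-t^2/2l^2}$. The Sudakov--Fernique inequality says that, of two centred Gaussian processes, the one with the larger increment variances has the larger expected supremum.

Condition on $X$ and put $Y(T)=y\cdot T/\sqrt{\varpi nd}$, which has variance $\|T\|^2/d$. Let $S>0$ and $K=\sqrt{2S}$. The two facts have the following consequences.
\begin{itemize}
\item[(G1)] Given $e^{Sd+o(d)}$ vectors of bounded norm with mutual squared distances at least $2D'$, w.h.p.\ $\max Y\ge K\sqrt{D'}-o(1)$.
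\item[(G2)] Given $\lceil e^{Sd}\rceil$ sets of vectors of norm at most $B$, each with $\E\sup Y\le W$, the supremum over their union is w.h.p.\ at most $W+KB+o(1)$. It exceeds $W+2KB$ with probability exponentially small in $d$.
\end{itemize}
Sudakov--Fernique and Lemma \ref{lem:geom}(a) also give $\E\sup_h|Y(\Delta_h)|\le C\rho$ and $\E\sup_{h,e}|Y(H_{h,e})|\le C$.

The next lemma says that, seen from a maximiser of $Y(\Psi_\omega)$, the labels act like a multiple of $\Psi_\omega$.

\begin{lemma}\label{lem:plant}
Let $\eta\le1/4$, and let $\Omega$ be an index set of size $\lceil e^{Sd}\rceil$. Suppose that $|\|\Psi_\omega\|^2-1|\le\eta$ and $|\langle\Psi_\omega,\Psi_{\omega'}\rangle|\le\eta$ for $\omega\ne\omega'$ in $\Omega$. Let $\mathcal T_\omega$ be compact sets of vectors of norm at most $B$, with $\E\sup_{\mathcal T_\omega}|Y|\le W$. If $\omega^*$ maximises $Y(\Psi_\omega)$, then w.h.p.
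\[
|Y(T)-K\langle T,\Psi_{\omega^*}\rangle|\le W+C\sqrt\eta\,KB\qquad\text{for all }T\in\mathcal T_{\omega^*}.
\]
\end{lemma}

\begin{proof}
By (G1) and (G2), $Y(\Psi_{\omega^*})=K(1+O(\eta))$. For $T\in\mathcal T_\omega$ let $T^\perp$ be the component orthogonal to $\Psi_\omega$. This projection does not increase expected suprema. With $t=\sqrt\eta/B$ we have $\|\Psi_\omega\pm tT^\perp\|^2\le1+2\eta$. Hence, by (G2),
\[
Y(\Psi_\omega\pm tT^\perp)\le tW+K\sqrt{1+2\eta}+o(1)\qquad\text{for all }\omega\text{ and }T\in\mathcal T_\omega .
\]
At $\omega^*$ this gives $|Y(T^\perp)|\le W+C\eta K/t$. The component of $T$ along $\Psi_{\omega^*}$ contributes $K\langle T,\Psi_{\omega^*}\rangle+O(\eta KB)$.
\end{proof}

Let $u=(u_1,\dots,u_N)$, with $N\le n^{80}$, be independent uniform unit vectors, independent of the data. Let $v_*$ be the supremum of $|v(\theta)|$ over all the sets $U(\omega)$. Since $\sigma$ is Lipschitz, $v_*\le C_s\sqrt n$ w.h.p.

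\begin{prop}\label{prop:traps}
For all small enough $\rho$ there are constants $\gamma,L>0$ such that the following holds for all large $s$. Write
\[
y=\sqrt{1-2\gamma^2}\,y^1+\gamma y^2+\gamma y^3
\]
with independent standard Gaussian vectors $y^i$. Let $B\ge1$ and $|\lambda|\le2\sqrt n\log n$. One can choose a set $\mathcal J\subset\{1,\dots,N\}$ and unit vectors $\omega_j$, $j\in\mathcal J$, as functions of $(X,u,y^1,y^2)$, such that with $U_j=U(\omega_j)$:
\begin{itemize}
\item[(i)] $|\mathcal J|\ge N/2$ with probability at least $1-10/B^2-o(1)$;
\item[(ii)] $|\omega_j-u_j|\le(L-1)/s$ and $|\E_{y^3}\Lambda_{U_j}(y)-\lambda|\le B\gamma v_*$ for $j\in\mathcal J$;
\item[(iii)] w.h.p.\ every $U_j$ is a trap at every $r$ with $|r-y|\le2\log^2n$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\gamma=\rho/C_*$, where $C_*$ is a large constant depending only on $\sigma$ and the regime. Set $\eta=(\rho\gamma)^2$ and $K=\eta^{-1/2}$. Take $L_0$ from Lemma \ref{lem:geom} and put
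\[
L_1=4e^SL_0,\qquad L_2=12e^SL_1,\qquad L=L_1+L_2+1 .
\]
Condition on $X$ and $u$, and fix $j$. By comparison of volumes, there is a set $\Omega$ of $\lceil e^{Sd}\rceil$ unit vectors within $L_2/s$ of $u_j$ that is $3L_1/s$-separated. Likewise each $\omega\in\Omega$ has an $L_0/s$-separated set $\Omega_\omega$ of the same size, whose points lie at distances between $L_0/s$ and $L_1/s$ from $\omega$. Let $Y^i$ be defined from $y^i$ as $Y$ is from $y$.

\emph{Step 1: curvature.} Let $\omega^*$ maximise $Y^1(\Psi_{\omega'})$ over $\omega'\in\Omega_\omega$. Apply Lemma \ref{lem:plant} to the families $\{\Delta_h\}$, $\{H_{h,e}\}$ and $\{v_{\omega'}-v_\omega\}$. Note that $Y^1(v_\omega)\to0$ in probability and that $\sqrt\eta K=1$. By Lemma \ref{lem:geom}, w.h.p.\ we have at $\omega^*$, for all $|h|\le\rho$ and $|e|=1$,
\begin{equation}\label{eq:good}
Y^1(\Delta_h)\le K\big(-\tfrac{c_0}2|h|^2+C\gamma\rho\big),\quad Y^1(H_{h,e})\le K(-c_0+C\gamma\rho),\quad|Y^1(v_{\omega^*})|\le CK\gamma\rho\sqrt D .
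\end{equation}
Call $\omega$ \emph{good} if \eqref{eq:good} holds. By Markov's inequality, w.h.p.\ at least half of $\Omega$ is good.

\emph{Step 2: stability.} By (G2), outside an event of exponentially small probability, for $i=2,3$ and all the points $\omega^*$,
\begin{equation}\label{eq:noise}
|Y^i(\Delta_h)|\le CK\rho,\qquad|Y^i(H_{h,e})|\le CK .
\end{equation}
So w.h.p.\ this holds for all $j$ at once. For good $\omega$ and large $C_*$ it follows that
\[
Y(\Delta_h)\le-Kc_0\rho^2/8\quad(|h|=\rho),\qquad Y(H_{h,e})\le-Kc_0/4 .
\]
In the original units these margins are of order $\sqrt{nd}$. Replacing $y$ by $r$ changes $y\cdot\Delta_h$ and $y\cdot H_{h,e}$ by at most $C_s\sqrt n\log^2n$. By Lemma \ref{lem:tail}, removing the truncation $\chi$ changes $r\cdot H_{h,e}$ by at most $C_sd\max_i|r_i|\le C_sd\log^2n$. Both errors are $o(\sqrt{nd})$. Without the truncation, $r\cdot H_{h,e}$ is the second derivative of $g_r\circ\theta_\omega$ at $h$ in the direction $e$, with $\omega$ replaced by $\omega^*$. The affine map $\theta_{\omega^*}$ has Lipschitz constant at most $C_s$. Hence $U(\omega^*)$ is a trap at $r$ for every good $\omega$.

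\emph{Step 3: tuning the level.} Condition on $y^1$. For good $\omega$ put
\[
\lambda_\omega=\E_{y^3}\Lambda_{U(\omega^*)}(y)/\sqrt{\varpi nd}.
\]
This is an $l$-Lipschitz function of $y^2$, where $l=\gamma v_*/\sqrt{\varpi nd}=o(1)$. Since $\Lambda_{U(\omega^*)}(y)=y\cdot v_{\omega^*}+\max_hy\cdot\Delta_h$ and $\Delta_0=0$, the bounds \eqref{eq:good} and \eqref{eq:noise} give w.h.p.
\[
|\lambda_\omega-\gamma Y^2(v_{\omega^*})|\le CK\gamma\rho\sqrt D\qquad\text{for all good }\omega .
\]
The points $\omega^*$ are $L_1/s$-separated. Apply (G1) and Lemma \ref{lem:geom}(d), with $\rho$ small. Over any fixed set of at least $|\Omega|/4$ good points, w.h.p.
\[
\max\lambda_\omega\ge\gamma K\sqrt D/4,\qquad\min\lambda_\omega\le-\gamma K\sqrt D/4 .
\]
By concentration, the same bounds hold for the means, up to $o(1)$.

Let $\bar\lambda=\lambda/\sqrt{\varpi nd}=o(1)$. Suppose that at least $|\Omega|/4$ good points have $\E\lambda_\omega\le\bar\lambda$. List them, and let $F_i$ be the maximum of the first $i$ variables $\lambda_\omega$. There is a first $i\geq2$ with $\E F_i>\bar\lambda$. Then $F_i$ is the maximum of two $l$-Lipschitz functions with means at most $\bar\lambda$, so $\E F_i\le\bar\lambda+2l$. Consequently
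\[
\Prob(|F_i-\bar\lambda|>Bl)\le5/B^2 .
\]
If instead at least $|\Omega|/4$ good points have $\E\lambda_\omega\ge\bar\lambda$, argue in the same way with minima. When $|F_i-\bar\lambda|\le Bl$, put $j$ in $\mathcal J$ and let $\omega_j$ be the point $\omega^*$ attaining $F_i$. This gives (ii) and (iii), and (i) follows from Markov's inequality.
\end{proof}

Applying (G1) to $\{v_\omega:\omega\in\Omega\}$ also gives w.h.p.\ a neuron with $y\cdot v_\omega\ge\sqrt{nd}/C_s$. Optimising its output weight, we find that for every $m\ge1$
\begin{equation}\label{eq:single}
\inf\cL\le\cL_0-d/C_s .
\end{equation}

\subsection{The features of the traps}

\begin{lemma}\label{lem:feat}
Let $\rho$ be small and $s$ large. There are constants $A\ge1$, $c>0$ and a unit vector $\bar e$ such that the following hold w.h.p. Let $\mathcal V_j$ be the convex hull of the sets $v(U(\omega))$ with $|\omega-u_j|\le L/s$.
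\begin{itemize}
\item[(a)] $|v|\le A\sqrt n$ and $\bar e\cdot v\ge\sqrt n/A$ for all $v\in\bigcup_j\mathcal V_j$.
\item[(b)] For every subspace $V$ with $\dim V\le cn$, all but $n^3$ of the indices $j$ satisfy $\dist(\mathcal V_j,V)\ge\sqrt n/A$.
\end{itemize}
In regime II, any $c<1$ may be prescribed if $s$ is large enough.
\end{lemma}

\begin{proof}
The bound $|v|\le v_*\le C_s\sqrt n$ was noted above. We use Lemmas \ref{lem:lln} and \ref{lem:rank}, and the notation $Q$, $\upsilon_{\rm hi}$, $\upsilon_{\rm lo}$, $T_j$ of the latter.

\emph{Regime I.} We have $\omega\cdot x=b+\zeta/s$. Dominated convergence shows that, for $i\in\{0,Q\}$ and as $s\to\infty$,
\[
\E\,\tilde\sigma(\zeta+h\cdot z)\He_i(\omega\cdot x)=\varpi b^i\big(I(h)+o(1)\big),\qquad I(h)=\int\E\tilde\sigma(t+\alpha+\beta t+|\xi|G)e^{-\kappa t}dt,
\]
uniformly in $h$. Here $\He_i$ is the monic Hermite polynomial. By the choice of $\kappa$, for small $\rho$ the function $I$ has constant sign and stays away from zero on $|h|\le\rho$. The case $i=0$ shows that the same is true of $\E\sigma(\theta\cdot\tilde x)$ on the sets $U(\omega)$, once $s$ is fixed and large. This gives (a) with $\bar e=\pm(1,\dots,1)/\sqrt n$.

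For a unit vector $u'$, the quantity $\E\sigma(\theta\cdot\tilde x)\He_Q(u'\cdot x)$ depends on $u'$ only through the factor $(u'\cdot w/|w|)^Q$. So the case $i=Q$ gives a constant $c_2>0$ with
\[
\pm\E\sigma(\theta\cdot\tilde x)\He_Q(u_j\cdot x)/\sqrt{Q!}\ge4c_2
\]
for all the relevant $\theta$, with a fixed sign. Let $\upsilon$ be a bounded Lipschitz function within $\varepsilon$ of $\pm\He_Q/\sqrt{Q!}$ in Gaussian $L^2$. For small $\varepsilon$ we get $v\cdot T_j\ge3c_2n$ on $\mathcal V_j$, and $|T_j|\le2\sqrt n$. Also $\upsilon_{\rm lo}\le\varepsilon$. Hence $|P_VT_j|\le(2\sqrt c+2\varepsilon)\sqrt n$ for all but $n^3$ indices. For small $c$ and $\varepsilon$, these indices satisfy $v\cdot P_{V^\perp}T_j\ge2c_2n$, and so $\dist(v,V)\ge c_2\sqrt n$.

\emph{Regime II.} Let $\upsilon^\infty$ be the step function equal to $\sigma(-\infty)$ below $b$ and to $\sigma(+\infty)$ above $b$. As $s\to\infty$, both $\upsilon(t)=\sigma(s(t-b))$ evaluated at $t=u_j\cdot x$ and $\sigma(\theta\cdot\tilde x)$ tend to $\upsilon^\infty(u_j\cdot x)$ in $L^2$. The convergence is uniform over the relevant $\theta$, because $L$ does not depend on $s$. Part (a) follows from the choice of $b$. Moreover, for any $\varepsilon>0$ and large $s$, we have $|v-T_j|\le\varepsilon\sqrt n$ on $\mathcal V_j$.

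A step function is not a polynomial, so $\upsilon_{\rm hi}\ge\upsilon^\infty_{\rm hi}/2>0$ for large $s$. Lemma \ref{lem:rank}, applied to $V^\perp$, gives
\[
\dist(\mathcal V_j,V)\ge\big(\tfrac12\upsilon^\infty_{\rm hi}\sqrt{1-c}-2\varepsilon\big)\sqrt n
\]
for all but $n^3$ indices. Choose $\varepsilon$ small.
\end{proof}

\section{Asymptotic evaluation of complexity}\label{sec:complexity}

From now on constants may depend on $A$ and $s$. We write $\mathbb B(t)$ for the ball of radius $t$ about the origin of $\R^n$, and $Z$ for a standard Gaussian vector in $\R^n$.

\subsection{Projections that need many constraints}

Given convex functions $F_j$ on $\R^n$, let $\cK_I=\{x:F_j(x)\le0\text{ for }j\in I\}$, and let $\Pi_I$ be the Euclidean projection onto $\cK_I$. For $I\subset J$ we say that $I$ \emph{suffices for $J$ at $x$} if $\Pi_I(x)=\Pi_J(x)$.

\begin{lemma}\label{lem:convex}
Let $M=n^{24}$, $\tau=n^{-10}$ and $1\le k\le n$. Let $F_1,\dots,F_M$ be convex, with $1\le F_j(0)\le3$. Suppose that all their subgradients $\nu$ satisfy $|\nu|\le A$ and $\bar e\cdot\nu\ge1/A$. Suppose also that, for each subspace $V$ of dimension less than $k$, all but $n^3$ of the $F_j$ have all their subgradients at distance at least $1/A$ from $V$.
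\begin{itemize}
\item[(a)] Assume each $F_j$ has an $n$-Lipschitz gradient on $\mathbb B(20A)$. Then there is a set $J$ such that w.h.p.\ no $I\subset J$ with $|I|<k$ suffices for $J$ at $\tau Z$.
\item[(b)] Assume instead that each $F_j$ exceeds a tangent function at $0$ by at most $n^{-40}$ on $\mathbb B(20A)$. Then the same holds with $|I|\le k/10$ in place of $|I|<k$.
\end{itemize}
\end{lemma}

\begin{proof}
In Steps 1--3 we assume the hypothesis of (a).

\emph{Step 1: a point where many constraints nearly meet.} Let $\vartheta$ be a smooth non-decreasing function, equal to $0$ on $(-\infty,-\tau^2]$ and to $1$ on $[0,\infty)$, with $\vartheta'\le2/\tau^2$. Let $x_0$ minimise
\[
\frac{|x|^2}2+\frac{16A^2}M\sum_j\vartheta(F_j(x)).
\]
At $x=-4A\bar e$ every $F_j$ is at most $-1$, so the minimum is at most $8A^2$. Hence $|x_0|\le4A$. Also some $F_j(x_0)$ is negative, so $|x_0|\ge1/A$. With $\nu_j=\nabla F_j(x_0)$, stationarity gives
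\[
-x_0=\sum_jp_j\nu_j,\qquad0\le p_j\le\frac{32A^2}{\tau^2M}=32A^2n^{-4}.
\]
The total weight $t=\sum p_j$ therefore lies in $[A^{-2},4A^2]$. Let $J=\{j:p_j>0\}$. Then $-\tau^2\le F_j(x_0)\le0$ for $j\in J$.

Let $\Sigma=\sum p_j\nu_j\nu_j^T$, and let $V_0$ be spanned by its top $k-1$ eigenvectors. Then
\[
\Tr(P_{V_0^\perp}\Sigma)=\sum p_j\dist(\nu_j,V_0)^2\ge(t-32A^2/n)/A^2\ge1/C .
\]
So the $k$-th eigenvalue of $\Sigma$ is at least $1/(Cn)$. Let $V$ be spanned by the top $k$ eigenvectors.

\emph{Step 2: the projection hardly moves along $V$.} Put $\Pi=\Pi_J$, $\mathsf u=\Pi(\tau Z)-x_0$ and $\bar Z=1+|Z|$. Since $x_0\in\cK_J$,
\begin{equation}\label{eq:proj}
|\mathsf u|^2\le2\mathsf u\cdot(\tau Z-x_0).
\end{equation}
By convexity, $\nu_j\cdot\mathsf u\le\tau^2$ for $j\in J$. Thus $-x_0\cdot\mathsf u\le t\tau^2$, and \eqref{eq:proj} gives $|\mathsf u|\le C\tau\bar Z$. Using \eqref{eq:proj} again,
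\[
\sum p_j|\nu_j\cdot\mathsf u|\le\sum p_j(2\tau^2-\nu_j\cdot\mathsf u)=2t\tau^2+x_0\cdot\mathsf u\le2t\tau^2+\tau Z\cdot\mathsf u\le C\tau^2\bar Z^2 .
\]
Hence $\mathsf u^T\Sigma\mathsf u\le C\tau^3\bar Z^3$, and
\begin{equation}\label{eq:pinned}
|P_V\mathsf u|\le C\tau n^{-9/2}\bar Z^{3/2}.
\end{equation}

\emph{Step 3: proof of (a).} The map $\Pi$ is the $1$-Lipschitz gradient of a convex function, so $0\preceq D\Pi\preceq I$ almost everywhere. Gaussian integration by parts and \eqref{eq:pinned} give
\begin{equation}\label{eq:stein}
\E\Tr\big(P_VD\Pi(\tau Z)\big)=\tau^{-1}\E\,Z\cdot P_V\mathsf u\le Cn^{-13/4}.
\end{equation}

Fix $I\subset J$ with $|I|<k$. Let $E_I$ be the closed set of $x\in\mathbb B(1)$ at which $I$ suffices. For such $x$ we have $|\Pi x|\le6A$. The Karush--Kuhn--Tucker conditions give
\[
x-\Pi x=\sum_{i\in I}a_i\nabla F_i(\Pi x),\qquad a_i\ge0,\qquad\sum a_i\le A|x-\Pi x|\le C .
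\]
Let $\mathcal W$ be the span of the gradients $\nabla F_i(\Pi x)$, $i\in I$. Subtracting the corresponding identities at $x$ and at $x'\in E_I$ yields
\[
|P_{\mathcal W^\perp}(x'-x)|\le Cn|\Pi x'-\Pi x| .
\]
Almost every $x\in E_I$ is a density point of $E_I$ at which $\Pi$ is differentiable. Since $\dim \mathcal W<\dim V$, there is a unit vector $e\in V\cap \mathcal W^\perp$. Let $x'\to x$ within $E_I$ with limiting direction $e$. We obtain $|D\Pi(x)e|\ge1/(Cn)$, and so
\[
\Tr(P_VD\Pi(x))\ge e^TD\Pi(x)e\ge|D\Pi(x)e|^2\ge1/(Cn)^2 .
\]
This holds almost everywhere on $\bigcup_IE_I$. By \eqref{eq:stein}, $\Prob(\tau Z\in\bigcup_IE_I)\le Cn^{-5/4}$. Finally, $|\tau Z|\le1$ w.h.p.

\emph{Step 4: proof of (b).} Apply Steps 1 and 2 to the tangent functions, with slopes $\nu_j$, and mark their sets and projections with a tilde. For any $I$ and $|x|\le1$ we have $\cK_I\subset\tilde\cK_I$ and $\tilde\Pi_Ix-An^{-40}\bar e\in\cK_I$. Therefore
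\[
|\Pi_Ix-\tilde\Pi_Ix|^2\le\dist(x,\cK_I)^2-\dist(x,\tilde\cK_I)^2\le Cn^{-40}.
\]
Suppose that $|Z|\le2\sqrt n$ and that $I$ suffices for $J$ at $\tau Z$. Then $\tau Z-\tilde\Pi_J(\tau Z)$ is within $Cn^{-20}$ of $\mathcal W_I=\mathrm{span}\{\nu_i:i\in I\}$. By \eqref{eq:pinned}, $P_V(Z-x_0/\tau)$ is within $n^{-3}$ of $P_V\mathcal W_I$. For a given $I$ this has probability at most $n^{-3(k-|I|)}$. The sum over $|I|\le k/10$ is at most $\sum_{i\le k/10}n^{27i-3k}=o(1)$.
\end{proof}

We now pass from constraints to networks. In the next lemma the word ``suffices'' refers to the functions $\Lambda_{U_j}$.

\begin{lemma}\label{lem:minima}
Let $y\in\R^n$. Let the sets $U_j=U(\omega_j)$, $j\in J$, be traps at every $r$ with $|r-y|\le\log^2n$. Suppose their features satisfy Lemma \ref{lem:feat}(a), and that $\Lambda_{U_j}(y)\le4\sqrt n\log n$. Suppose that no $I\subset J$ with $|I|<k$ suffices for $J$ at $y$.

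For $1\le m\le k$, let $\cL_m$ be the minimum of $\cL$ over $a_i\ge0$ and $\theta_i\in\bigcup_JU_j$, $i\le m$. Then $\cL_m\ge\cL_0-8A^2\log^2n$. At every minimiser all $a_i$ are positive, and each $\theta_i$ lies in the relative interior of any trap containing it. If $\sigma$ is admissible, every minimiser is a non-degenerate local minimum of $\cL$, with its neurons in distinct traps.
\end{lemma}

\begin{proof}
For $f=\sum a_iv(\theta_i)$ we have $\sum a_i\le A|f|/\sqrt n$, so the minimum is attained. At a minimiser put $r=y-f$. Rescaling $f$ shows that $r\cdot f=0$. Thus
\[
|f|^2=y\cdot f\le4\sqrt n\log n\sum a_i\le4A|f|\log n .
\]
Hence $|f|\le4A\log n$, and the $U_j$ are traps at $r$. Also $\cL_m=\cL_0-|f|^2/2$, which gives the stated bound.

We claim that $\cL_m<\cL_{m-1}$. Otherwise a minimiser with $m-1$ neurons cannot be improved by adding a neuron. Its residual then satisfies $r\cdot v\le0$ for all features $v$ of all the traps, that is, $r\in\cK_J$. Let $I$ index the traps it uses, so that $|I|<k$. Then $f\cdot r'\le0=f\cdot r$ for all $r'\in\cK_I$. This gives $r=\Pi_I(y)=\Pi_J(y)$, a contradiction.

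So at a minimiser with $m$ neurons all $a_i$ are positive. The features are linearly independent, since otherwise Carath\'eodory's argument would remove one of them. Replacing $\theta_i$ by another point $\theta$ of its trap cannot lower $\cL$, so
\[
g_r(\theta)-g_r(\theta_i)\le\tfrac12a_i|v(\theta)-v(\theta_i)|^2\le C\sqrt n\log n<\sqrt n\,d^{1/4}.
\]
Therefore $\theta_i$ is not on the boundary.

For admissible $\sigma$ the minimiser is thus a critical point of $\cL$. Each $\theta_i$ is the unique critical point of $g_r$ in its trap, so the traps are distinct. The form \eqref{eq:hess} is non-negative. It vanishes only if $\dot\theta=0$ and $\sum\dot a_iv(\theta_i)=0$, which forces $\dot a=0$.
\end{proof}

\subsection{Complexity results for smooth activations}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Use regime I for the first assertion and regime II for the second. Apply Proposition \ref{prop:traps} with $N=2n^{24}$, $B=\sqrt{\log n}$ and $\lambda=2\sqrt n\log n$. By concentration in $y^3$, w.h.p.\ we obtain $n^{24}$ traps with
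\[
\sqrt n\log n\le\Lambda_{U_j}(y)\le3\sqrt n\log n .
\]
For $|r-y|\le\log^2n$, the gradient of $\Lambda_{U_j}$ at $r$ is the feature of the unique maximiser of $g_r$ in $U_j$. Since $\nabla^2g_r\preceq-I$ and $Dv$ has operator norm at most $C\sqrt n$, this gradient is $Cn$-Lipschitz. By Lemma \ref{lem:feat}, the functions
\[
F_j(x)=\frac{\Lambda_{U_j}(y+x\log n)}{\sqrt n\log n}
\]
satisfy the hypotheses of Lemma \ref{lem:convex}(a) with $k=\lfloor cn\rfloor$. So w.h.p.\ Lemma \ref{lem:minima} applies to the labels $y'=y+\tau Z\log n$, where $Z$ is independent of everything else.

The laws of $y'$ and $y$ are at total variation distance $o(1)$, and both vectors are independent of $(X,u)$. We may therefore replace $y'$ by $y$ in the conclusion. Thus, for a suitable constant $R$, the following event holds w.h.p. For every $m\le k$ there is a minimum counted by $C_m(R)$ whose directions $w_i/|w_i|$ lie within $L/s$ of $m$ of the vectors $u_j$, with distinct indices.

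It remains to count. W.h.p.\ the data are such that this event has conditional probability at least $1/2$ over $u$. A spherical cap of radius $L/s$ has measure at most $(L/s)^{d-1}$. A union bound over the collections of lines, the indices and the signs gives
\[
\tfrac12\le C_m(R)\big(2N(L/s)^{d-1}\big)^m .
\]
The constant $L$ does not depend on $s$, and $\log N=o(d)$. Taking $s\ge Le^{\Gamma+1}$ proves the theorem.
\end{proof}

\subsection{Spurious valleys for \texttt{ReLU}}

For \texttt{ReLU} the levels are piecewise linear, and Lemma \ref{lem:convex}(a) does not apply. We instead find traps whose level is so close to zero that the corresponding constraints are almost flat on the relevant scale.

\begin{lemma}\label{lem:flat}
For each $B$ there is $C_B$ with the following property. Let $0<\varepsilon\le1/C_B$ be fixed, and let $N'\ge n^{79}$ and $\delta=n^{-50}$. Let $\hat\Lambda_1,\dots,\hat\Lambda_{N'}$ be convex functions, and let $e_1,\dots,e_{N'}$ be unit vectors. Suppose that
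\[
|e_j\cdot e_l|\le\varepsilon\ \ (j\ne l),\qquad\hat\Lambda_j(x)-e_j\cdot x\text{ is $\varepsilon$-Lipschitz},\qquad|\E\hat\Lambda_j(Z)|\le B .
\]
Let $\Xi_j(x)$ be the unique $t$ with $\hat\Lambda_j(x-te_j)=0$. With probability at least $1-C_B\varepsilon-o(1)$, at least $n^{24}$ of the convex functions
\[
F_j(x)=\Xi_j(Z+\delta x)/\delta
\]
satisfy $1\le F_j(0)\le3$ and exceed a tangent function at $0$ by at most $n^{-40}$ on $\mathbb B(n)$.
\end{lemma}

\begin{proof}
The function $\Xi_j$ is convex because its epigraph is. We can write $\Xi_j(x)=e_j\cdot x-\mathsf t_j(x)$, where $\mathsf t_j$ is $2\varepsilon$-Lipschitz and depends only on $P_{e_j^\perp}x$. Since $|\hat\Lambda_j-\Xi_j|\le\varepsilon|\Xi_j|$, the mean $\mu_j=\E\mathsf t_j(Z)$ satisfies $|\mu_j|\le B+1$. Let $A_j=\{\delta\le\Xi_j(Z)\le3\delta\}$. Conditioning on $P_{e_j^\perp}Z$ gives
\[
\Prob(A_j)\ge2\delta(\phi(\mu_j)-C\varepsilon).
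\]

For $j\ne l$, write $Z=Z'+Z''$, where $Z''$ lies in the plane spanned by $e_j,e_l$ and $Z'$ is orthogonal to it. Given $Z'$, the map $Z''\mapsto(\Xi_j,\Xi_l)$ distorts distances by a factor $1+O(\varepsilon)$. The preimage of $[\delta,3\delta]^2$ therefore has area at most $4\delta^2(1+C\varepsilon)$. On this preimage,
\[
|Z''|\ge(1-C\varepsilon)\,|(\mathsf t_j(Z'),\mathsf t_l(Z'))|-5\delta .
\]
Moreover $\E|\mathsf t_j(Z')-\mu_j|\le C\varepsilon$, and likewise for $l$. Hence
\[
\Prob(A_j\cap A_l)\le4\delta^2\big(\phi(\mu_j)\phi(\mu_l)+C\varepsilon\big).
\]
By Chebyshev's inequality, with probability at least $1-C_B\varepsilon-o(1)$, at least $\delta N'/C_B$ of the events $A_j$ occur.

For flatness, let $f_1,\dots,f_n$ be an orthonormal basis and $a=n^{3/2}\delta$. The ball $\mathbb B(n\delta)$ lies in the convex hull of the points $\pm af_i$. So on $Z+\mathbb B(n\delta)$, the function $\Xi_j$ exceeds any of its tangents at $Z$ by at most
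\[
\mathcal D_j=\sum_i\big[\Xi_j(Z+af_i)+\Xi_j(Z-af_i)-2\Xi_j(Z)\big].
\]
The Gaussian smoothing of a $2$-Lipschitz function has Hessian of norm at most $2$. Thus $\E\mathcal D_j\le2na^2=2n^4\delta^2$. The variable $\mathcal D_j$ depends only on $P_{e_j^\perp}Z$, and given this vector $A_j$ has probability at most $\delta$. Therefore
\[
\Prob\big(A_j\cap\{\mathcal D_j>n^5\delta^2\}\big)\le2\delta/n .
\]
W.h.p.\ at most $\delta N'/\sqrt n$ indices are lost in this way. For the others, $\mathcal D_j/\delta\le n^{-45}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relu}]
Use regime I. Apply Proposition \ref{prop:traps} with $N=n^{80}$, $\lambda=0$ and $10/B^2\le\epsilon/2$. Condition on $(X,u,y^1,y^2)$, and for $j\in\mathcal J$ put
\[
e_j=\frac{v_{\omega_j}}{|v_{\omega_j}|},\qquad\hat\Lambda_j(y^3)=\frac{\Lambda_{U_j}(y)}{\gamma|v_{\omega_j}|}.
\]
For large $s$, w.h.p.\ every $\|v_\omega\|^2$ is close to $\int_0^\infty t^2e^{-\kappa t}dt$. By Lemma \ref{lem:geom}(a), the function $\hat\Lambda_j(x)-e_j\cdot x$ is $C\rho$-Lipschitz, with $C$ independent of $\rho$ and $s$. Also $v_*\le2|v_{\omega_j}|$, so $|\E\hat\Lambda_j|\le2B$.

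W.h.p.\ $|\omega_j\cdot\omega_l|\le1/2$ for all $j\ne l$. For such a pair of directions,
\[
\varpi^{-1}\E\sigma(\zeta)\sigma(\zeta')\le\int_0^\infty te^{-\kappa t}\,\E\sigma(t-\kappa s^2/2+sG)\,dt\longrightarrow0\qquad(s\to\infty).
\]
So $|e_j\cdot e_l|\le\rho$ for large $s$. Fix $\rho$ so small that Lemma \ref{lem:flat}, with $y^3$ as the Gaussian vector, fails with probability at most $\epsilon/2+o(1)$.

Consider the $n^{24}$ functions $F_j$ that it supplies. We have $F_j(x)\le0$ exactly when $\Lambda_{U_j}(y+\gamma\delta x)\le0$. Every subgradient $\nu$ of $\Xi_j$ is normal to the set $\{\hat\Lambda_j\le0\}$ and satisfies $e_j\cdot\nu=1$. It therefore equals $v/(e_j\cdot v)$ for some $v\in\conv v(U_j)$, and $e_j\cdot v$ is of order $\sqrt n$. By Lemma \ref{lem:feat}, the hypotheses of Lemma \ref{lem:convex}(b) hold with $k=\lfloor cn\rfloor$ and a larger $A$.

The selected levels $\Lambda_{U_j}(y)$ are $O(\delta\sqrt n)$. So Lemma \ref{lem:minima} applies, for all $m\le k/10$, to the labels $y+\gamma\delta\tau Z$ with a fresh Gaussian vector $Z$. As before, the law of these labels is within total variation distance $o(1)$ of that of $y$.

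Finally we identify the valley. Let $\mathcal O$ be the set of networks with neurons $(a_i,t_i\theta_i)$, where $a_i,t_i>0$ and each $\theta_i$ lies in the relative interior of some $U_j$, $j\in J$. Each $U(\omega)$ is a $d$-dimensional ball in the hyperplane $w\cdot\omega=s$, so $\mathcal O$ is open. By homogeneity of $\sigma$, we have $\cL\ge\cL_m$ on $\mathcal O$. Hence the non-empty set $\mathcal O\cap\{\cL=\cL_m\}$ is open in $\{\cL\le\cL_m\}$.

This set is also closed. Indeed, the minimisers in Lemma \ref{lem:minima} form a compact set on which all output weights are positive and all neurons are interior. Along a convergent sequence in our set, the products $a_it_i$ therefore stay away from zero while $a_i$ and $t_i$ stay bounded, so the limit lies in the set.

The set is thus a union of components of $\{\cL\le\cL_m\}$. By \eqref{eq:single}, $\cL_m>\inf\cL$. Each of its path components is a spurious valley.
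\end{proof}

\section{Conclusions and future work}

For random data, having more parameters than samples does not remove bad local minima from a network with one hidden layer. Table \ref{tab:phases} summarises the picture for tanh. The minima we construct lie far above the values reached by a single optimised neuron, where the spin glass models of \cite{CHM,BKMN} would lead one to expect only saddles. An explanation of successful training at widths below $n$ must therefore involve more than the absence of bad minima, for instance the size of their basins or the height of their barriers.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c}
width & global minimum & strict local minima of loss $(1-o(1))\cL_0$\\ \hline
$m(d+2)<n$ & positive, if attained & at least $e^{\Gamma md}$\\
$2\lceil n/d\rceil\le m\le(1-\varepsilon)n$ & zero & at least $e^{\Gamma md}$\\
$m\ge n$ & zero & none
\end{tabular}
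\caption{The loss surface of a tanh network on Gaussian inputs with random labels.}
\label{tab:phases}
\end{table}

Several questions remain open.
\begin{enumerate}
\item Is the threshold also $(1-o(1))n$ for GELU and \texttt{ReLU}? Our proof gives only its order.
\item What happens when (A2) fails, as it does for the error function? A different threshold would show that the activation function affects the landscape at leading order.
\item Do the results extend to several hidden layers, to other losses, or to labels that carry a signal?
\end{enumerate}

\appendix

\section{Uniform estimates on the data}

\begin{lemma}\label{lem:lln}
Let $R$ be fixed. Let $F_n:\R^3\to\R$ satisfy
\[
|F_n(t)|\le(\log n)^C(1+|t|)^2,\qquad|F_n(t)-F_n(t')|\le(\log n)^C(1+|t|+|t'|)^2|t-t'| .
\]
Then $n^{-1}\sum_iF_n(\theta_1\cdot\tilde x_i,\theta_2\cdot\tilde x_i,\theta_3\cdot\tilde x_i)$ minus its mean tends to zero in probability, uniformly over $|\theta_1|,|\theta_2|,|\theta_3|\le R$.
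\end{lemma}

\begin{proof}
The summands have sub-exponential norm $(\log n)^{O(1)}$. By Bernstein's inequality and $n\ge d^{1+1/p}$, a deviation of size $d^{-1/(4p)}$ has probability at most
\[
2\exp\big(-d^{1+1/(2p)}/(\log n)^{O(1)}\big).
\]
Take a union bound over a net of mesh $n^{-3}$, which has $e^{O(d\log n)}$ points. On the event $\max_i|x_i|\le2\sqrt d$, the error between net points is $o(1)$.
\end{proof}

\begin{lemma}\label{lem:tail}
For fixed $R$, w.h.p.\ every $|\theta|\le R$ satisfies
\[
\sum_i(\theta\cdot\tilde x_i)^2\,\mathbf 1\{|\theta\cdot\tilde x_i|>\log n\}\le C_Rd .
\]
\end{lemma}

\begin{proof}
By the usual bound on the norm of a Gaussian matrix and a union bound over $I\subset\{1,\dots,n\}$, w.h.p.
\[
\sum_{i\in I}(\theta\cdot\tilde x_i)^2\le CR^2(d+|I|\log n)\qquad\text{for all }I\text{ and }|\theta|\le R .
\]
For $I=\{i:|\theta\cdot\tilde x_i|>\log n\}$ the left side is at least $|I|\log^2n$. So the second term on the right can be absorbed.
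\end{proof}

\section{Projections of random feature vectors}

Let $Q=3p+1$. For a bounded Lipschitz function $\upsilon$, let $\upsilon_{\rm lo}$ and $\upsilon_{\rm hi}$ be the Gaussian $L^2$ norms of its Hermite components of degree less than $Q$ and at least $Q$ respectively. Put $T_j=(\upsilon(u_j\cdot x_i))_{i\le n}$ for $j\le N\le n^{80}$.

\begin{lemma}\label{lem:rank}
Fix $\varepsilon>0$. W.h.p., for every subspace $V\subset\R^n$, all but $n^3$ of the indices $j$ satisfy
\[
\upsilon_{\rm hi}\sqrt{\dim V}-\varepsilon\sqrt n\le|P_VT_j|\le\sqrt{\upsilon_{\rm hi}^2\dim V+\upsilon_{\rm lo}^2n}+\varepsilon\sqrt n .
\]
\end{lemma}

\begin{proof}
Let $\hat X$ have rows $\hat x_i=x_i/|x_i|$. W.h.p.\ $\|\hat X\|_{\rm op}\le C\sqrt{n/d}$, and the off-diagonal entries of $\mathsf G=\hat X\hat X^T$ are at most $d^{-1/3}$ in absolute value. Write $u_j=\mathsf g_j/|\mathsf g_j|$ with $\mathsf g_j$ standard Gaussian. All the ratios $|x_i|/|\mathsf g_j|$ are $1+o(1)$. So $T_j$ differs by $o(\sqrt n)$ from $\hat T_j=(\upsilon(\mathsf g_j\cdot\hat x_i))_i$, uniformly in $j$.

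Condition on $X$. Then $\E\hat T_j\hat T_j^T=\sum_q\upsilon_q^2\mathsf G^{\circ q}$, where the $\upsilon_q$ are the normalised Hermite coefficients and the powers are entrywise. For $q\ge Q$,
\[
\|\mathsf G^{\circ q}-I\|_{\rm op}\le nd^{-Q/3}=o(1).
\]
The terms with $q<Q$ form a positive semi-definite matrix of trace $\upsilon_{\rm lo}^2n$. Hence, up to $o(n)$, the mean of $|P_V\hat T_j|^2$ lies between $\upsilon_{\rm hi}^2\dim V$ and $\upsilon_{\rm hi}^2\dim V+\upsilon_{\rm lo}^2n$.

The norm $|P_V\hat T_j|$ is a $C\sqrt{n/d}$-Lipschitz function of $\mathsf g_j$. For fixed $V$, the stated inequalities for $\hat T_j$, with $\varepsilon/2$ in place of $\varepsilon$, therefore fail with probability at most $e^{-c'd}$ for some $c'>0$, independently over $j$. More than $n^3$ failures have probability at most $(Ne^{-c'd})^{n^3}$.

For any fixed mesh, the orthogonal projections of all ranks have a net in operator norm with $e^{O(n^2)}$ elements. A union bound over this net, together with $|T_j|\le C\sqrt n$, completes the proof.
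\end{proof}

\end{document}
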